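# A short proof of the strong Příkrý property, and the full Bukovský–Dehornoy theorem for generalized Příkrý forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs proved that Příkrý forcing, Magidor forcing and generalized Příkrý forcing have the strong Příkrý property, and deduced one inclusion of the Bukovský–Dehornoy phenomenon for their Boolean ultrapowers. We give one short proof for all three forcings. It rests on two lemmas and does not assume the ordinary Příkrý property. The same lemmas give the reverse inclusion for every generalized Příkrý forcing, which answers a question of Fuchs.

## 1. Introduction

Let $\mathbb P$ be a poset with top element $1$ and Boolean completion $\mathbb B$. We identify conditions with their images in $\mathbb B$. Given a reflexive relation ${\le_1}\subseteq{\le}$ of *direct extension*, put
$$G_p=\{b\in\mathbb B:\ q\le b\text{ for some }q\le_1p\},\qquad U=G_1 .$$
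Following Fuchs [6, Definition 2.8], $(\mathbb P,\le,\le_1)$ has the *strong Příkrý property* if the following hold.

1. *Příkrý property.* For all $p\in\mathbb P$ and $b\in\mathbb B$, either $b\in G_p$ or $\neg b\in G_p$.
2. *Directedness.* Any $q,q'\le_1p$ have a common extension $r\le_1p$.
3. *Connectedness.* If $q\le_1p$ and $q\le q'\le p$, then $q'\le_1p$.
4. *Capturing.* If $A\subseteq\mathbb P$ is a maximal antichain and $g:A\to\mathbb B$ satisfies $g(a)\le a$ for all $a$, then
$$\bigvee_{a\in A}g(a)\in U\iff\bigvee\{a\in A:g(a)\in G_a\}\in U .$$

By the first two clauses, each $G_p$ is an ultrafilter containing $p$. For a maximal antichain $A$, let $U_A=\{Z\subseteq A:\bigvee Z\in U\}$ and $M_A=\mathrm{Ult}(V,U_A)$. The functions in clause 4 are exactly those of the form $g(a)=a\wedge b$, where $b=\bigvee_a g(a)$. So capturing says that for all $A$ and all $b\in\mathbb B$,
$$b\in U\iff b\in G_a\ \text{ for $U_A$-almost all }a.\tag{$*$}$$

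Let $V^{\mathbb B}/U$ be the class of $\mathbb B$-names modulo $U$ (see [9]), and let $G=[\dot G]_U$, where $\dot G$ names the generic filter. Let $\pi_A:M_A\to V^{\mathbb B}/U$ be the canonical map. Well-founded models are identified with their transitive collapses.

The main theorem of [6] is the following.

**Theorem A (Fuchs).**

(a) *Příkrý forcing, Magidor forcing and generalized Příkrý forcing have the strong Příkrý property, where direct extensions are the extensions with the same stem. In each case $V^{\mathbb B}/U$ is well-founded.*

(b) *Suppose $\mathbb P$ is any poset with the strong Příkrý property and $V^{\mathbb B}/U$ is well-founded. Then for every maximal antichain $A\subseteq\mathbb P$,*
$$\pi_A^{-1}[G]=[a\mapsto G_a]_{U_A}\qquad\text{and}\qquad V^{\mathbb B}/U\subseteq M_A .$$

**Previous work.** The only earlier proof of Theorem A that I know is the one in [6], which treats the three forcings separately. For Magidor forcing it quotes the Příkrý property and a diagonalization lemma from [11], and adds an induction. For generalized Příkrý forcing it proves the Příkrý property by a transfinite fusion. It then proves capturing by a long induction on stem size through auxiliary antichains, written out only for the case of one point per measurable cardinal.

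Bukovský [1] and Dehornoy [2] proved the original intersection theorem for Příkrý forcing, and Dehornoy [3] proved one for Magidor forcing. Hayut [10] treats several other forcings. Using the "skeleton" criterion of Fuchs and Hamkins [7], Fuchs obtained $V^{\mathbb B}/U=\bigcap_AM_A$ for Příkrý forcing, Magidor forcing and *short* generalized Příkrý forcing. Here short means that the order type of the set of measurables is below its least element. He left the general case open at the end of [6].

**What is new.** We prove Theorem A(a) by a single argument for all three forcings, with no fusion and no induction on antichains. For fixed $b$, we show that the truth value of "$b\in G_p$" is a locally constant function of the stem of $p$. The Příkrý property and capturing are both immediate from this. Part (b) follows by mixing names.

Apart from the definitions of the forcings, we use only textbook facts about forcing and normal measures. The proof of Theorem A ends in Section 4. In Section 5 we settle the open case.

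**Theorem B.** *For all three forcings, with no shortness assumption,*
$$V^{\mathbb B}/U=\bigcap\{M_A: A\subseteq\mathbb P\text{ is a maximal antichain}\}.$$

The tools are classical. The amalgamation in Lemma 1 is a form of Magidor's diagonalization [11, Lemma 4.2], proved here in full. Propagating a property along one-point extensions, as in Lemma 2, is familiar from proofs of the Příkrý property for tree forcings; see [8].

## 2. The forcings in one notation

Each forcing is given by an ordinal $\alpha$, sets of ordinals $D_i$ and bounds $1\le\eta_i\le\omega$ for $i<\alpha$, and normal measures specified below.

A *point* is a pair $(i,\xi)$ with $i<\alpha$ and $\xi\in D_i$. Its *coordinate* is $i$ and its *height* is $\xi$. For a set $T$ of pairs, write $T(i)=\{\xi:(i,\xi)\in T\}$.

A *stem* is a finite set $s$ of points such that $|s(i)|\le\eta_i$ for all $i$, and points with larger coordinates have larger heights. A coordinate $i$ is *open* in $s$ if $|s(i)|<\eta_i$. The points that may be added to $s$ form the set
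$$E_s=\{(i,\xi):\ s\cup\{(i,\xi)\}\text{ is a stem and }s(i)\subseteq\xi\}.$$
Subsets of stems are stems, and $s\subseteq t$ implies $E_t\subseteq E_s$.

Each $i$ open in $s$ carries a normal measure $\mu_{s,i}$. A set is *large* for a measure if it includes a member of that measure. A *condition* is a pair $(s,T)$, where $s$ is a stem, $T\subseteq E_s$, and $T(i)$ is $\mu_{s,i}$-large for every open $i$. The order is
$$(t,T')\le(s,T)\iff s\subseteq t\ \text{ and }\ (t\setminus s)\cup T'\subseteq T .$$
The extension is *direct* if $t=s$.

**Generalized Příkrý forcing** [4]. Let $\mu_i$ be a normal measure on $\kappa_i$ for $i<\alpha$, where $\sup_{j<i}\kappa_j<\kappa_i$. Put $D_i=[\sup_{j<i}\kappa_j,\kappa_i)$ and $\mu_{s,i}=\mu_i$. The bounds $\eta_i$ are arbitrary. **Příkrý forcing** is the case $\alpha=1$, $\eta_0=\omega$.

**Magidor forcing** [11, 5]. Here $\alpha<\kappa$, every $\eta_i$ is $1$, and $D_i\subseteq(\alpha,\kappa)$. Put $D_\alpha=\{\kappa\}$. For $i<j\le\alpha$ and $\delta\in D_j$, we are given a normal measure $f^j_i(\delta)$ on $\delta$ containing $D_i\cap\delta$. These satisfy
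$$[\xi\mapsto f^i_h(\xi)]_{f^j_i(\delta)}=f^j_h(\delta)\qquad(h<i<j).\tag{M}$$
Put $\mu_{s,i}=f^j_i(\delta)$, where $(j,\delta)$ is the first element of $s\cup\{(\alpha,\kappa)\}$ with $j>i$.

These are Magidor's usual data. He starts with a Mitchell-increasing sequence $\langle f^\alpha_i(\kappa):i<\alpha\rangle$, chooses representing functions $f^i_h$, and takes for $D_j$ the inaccessibles in $(\alpha,\kappa)$ to which (M) reflects. These sets are large by Łoś's theorem.

We use the following properties, which hold in all cases.

**(F1)** Every point $(i,\xi)$ has $i\le\xi$. For every stem $s$, the pair $1_s=(s,E_s)$ is a condition.

**(F2)** The measure $\mu_{s,i}$ depends only on $i$ and on the points of $s$ with coordinate greater than $i$.

**(F3)** Let $h<i$ be open in $s$. A set $X$ is $\mu_{s,h}$-large if and only if it is $\mu_{s\cup\{(i,\xi)\},h}$-large for $\mu_{s,i}$-almost all $\xi$.

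The first two are immediate from the definitions. The third is trivial if adding $(i,\xi)$ does not change the measure at $h$. Otherwise we are in Magidor forcing, and the three measures are $f^j_h(\delta)$, $f^i_h(\xi)$ and $f^j_i(\delta)$. Then (F3) follows from (M) by Łoś's theorem, since $\xi\mapsto X\cap\xi$ represents $X\cap\delta$.

*Conventions.* Some presentations let $T$ contain pairs outside $E_s$. These can never enter a stem, so deleting them does not change the image of a condition in $\mathbb B$.

Also, if $(t,T')\le(s,T)$ holds in $\mathbb B$, then $s\subseteq t$. Otherwise, removing a point of $s\setminus t$ from $T'$ would give an extension of $(t,T')$ incompatible with $(s,T)$. So stems are well defined on the image of $\mathbb P$ in $\mathbb B$, and passing to the separative quotient is harmless.

## 3. Proof of Theorem A(a)

Connectedness holds because stems grow under extension. Countably many conditions $(s,T_n)$ with the same stem have the common direct extension $(s,\bigcap_nT_n)$. This gives directedness. It also shows that for $p$ with stem $s$, the filter $G_p$ equals
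$$G_s=\{b\in\mathbb B:\text{ some condition with stem $s$ is below }b\},$$
and that $G_s$ is closed under countable meets.

**Lemma 1.** *Let $i$ be open in $s$, and write $s_\xi=s\cup\{(i,\xi)\}$ for $\xi\in E_s(i)$.*

(a) *The conditions $1_{s_\xi}$ form a maximal antichain below $1_s$.*

(b) *For every $b\in\mathbb B$, we have $b\in G_s$ if and only if $b\in G_{s_\xi}$ for $\mu_{s,i}$-almost all $\xi$.*

*Proof.* Let $\mu=\mu_{s,i}$ be a measure on $\lambda$. By (F1), $i<\lambda$. If $(s,T)$ is a condition, then (F2), (F3) and $\lambda$-completeness show that $(s_\xi,T\cap E_{s_\xi})$ is a condition below $(s,T)$ for $\mu$-almost all $\xi$. This proves the forward direction of (b).

It also shows that any condition can be extended by a point at any open coordinate. So the conditions $(t,T')$ with $t(i)\ne s(i)$ are dense below $1_s$. Such an extension of $1_s$ lies below $1_{s_\xi}$ exactly when $\xi=\min(t(i)\setminus s(i))$. This proves (a).

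For the converse in (b), suppose $(s_\xi,T_\xi)\le b$ for all $\xi$ in some $Y\in\mu$. Let $L=[\xi\mapsto T_\xi\cap(\xi\times\xi)]_\mu$, a subset of $\lambda\times\lambda$. By normality we may shrink $Y$ so that
$$L\cap(\xi\times\xi)=T_\xi\cap(\xi\times\xi)\qquad\text{for all }\xi\in Y.$$
Put
$$T=\{x\in E_s:\ x\in T_\xi\text{ for every }\xi\in Y\text{ such that }x\in E_{s_\xi}\}.$$
We check that $T(h)$ is $\mu_{s,h}$-large for each $h$ open in $s$.

* Let $h<i$. Every $(h,\zeta)\in E_{s_\xi}$ lies in $\xi\times\xi$, so $T_\xi(h)=L(h)\cap E_{s_\xi}(h)$ for $\xi\in Y$. Hence $L(h)$ is $\mu_{s,h}$-large by (F3), and $T(h)\supseteq L(h)\cap E_s(h)$.
* Let $h\ge i$. If $(h,\zeta)\in E_{s_\xi}$, then $\xi<\zeta$ and $h$ is open in $s_\xi$, so $T_\xi(h)$ is $\mu_{s,h}$-large by (F2). Hence $T(h)$ includes the intersection of $E_s(h)$ with a diagonal intersection of $\mu_{s,h}$-large sets.

Now replace $T(i)$ by $T(i)\cap Y$. Then $(s,T)$ is still a condition. If $(t,T')$ extends both $(s,T)$ and some $1_{s_\xi}$, then $\xi\in Y$ and
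$$(t\setminus s_\xi)\cup T'\subseteq T\cap E_{s_\xi}\subseteq T_\xi .$$
So $(t,T')\le(s_\xi,T_\xi)\le b$. By (a), such conditions are dense below $(s,T)$. Therefore $(s,T)\le b$. ∎

Call a pair $(t,i)$ *admissible over $s$* if $t\supseteq s$ is a stem, $i$ is open in $t$, and no point of $t\setminus s$ has coordinate greater than $i$. In that case $\mu_{t,i}=\mu_{s,i}$ by (F2).

**Lemma 2.** *Let $s$ be a stem and $c$ a function on stems. Suppose that for every $(t,i)$ admissible over $s$, the set*
$$Y_{t,i}=\{\xi\in E_t(i):c(t\cup\{(i,\xi)\})=c(t)\}$$
*is $\mu_{t,i}$-large. Then there is a condition $(s,T)$ such that $c(u)=c(s)$ for all stems $u$ with $s\subseteq u\subseteq s\cup T$.*

*Proof.* For $i$ open in $s$, take the diagonal intersection
$$T(i)=\{\xi\in E_s(i):\ \xi\in Y_{t,i}\text{ whenever $(t,i)$ is admissible over $s$ and }t\setminus s\subseteq\xi\times\xi\}.$$
It is $\mu_{s,i}$-large by normality, since the sets $t\setminus s$ are finite.

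Suppose $s\subsetneq u\subseteq s\cup T$. Let $(i,\xi)$ be the highest point of $u\setminus s$, and let $t=u\setminus\{(i,\xi)\}$. Then $(t,i)$ is admissible over $s$, and $t\setminus s\subseteq\xi\times\xi$ by (F1). So $c(u)=c(t)$, and the lemma follows by induction on $|u|$. ∎

**The Příkrý property and capturing.** Fix $b\in\mathbb B$, and let $c(t)$ be the truth value of "$b\in G_t$". By Lemma 1(b), Lemma 2 applies. So for every stem $s$ there is a condition $p_s=(s,T)$ such that
$$b\in G_u\iff b\in G_s\qquad\text{for all stems $u$ with }s\subseteq u\subseteq s\cup T.\tag{$**$}$$

If $b\notin G_s$, then by $(**)$ no extension of $p_s$ is below $b$. Hence $p_s\le\neg b$. This is the Příkrý property.

Let $A$ be a maximal antichain and write $p_\emptyset=(\emptyset,T)$. The elements of $A$ compatible with $p_\emptyset$ have join at least $p_\emptyset$, so they form a set in $U_A$. The stem of each such $a$ is a subset of $T$. So $b\in G_a\iff b\in U$ by $(**)$. This proves $(*)$, which is capturing.

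Finally, every $V^{\mathbb B}/G_s$ is well-founded. Indeed, $G_s$ is closed under countable meets, so an infinite descending sequence would yield a single condition forcing $\tau_{n+1}\in\tau_n$ for all $n$. ∎

## 4. Proof of Theorem A(b)

In this section $\mathbb B$ is arbitrary.

**Lemma 3.** *Let $W$ be an ultrafilter on an antichain $A\subseteq\mathbb B$. Let $F$ and $F_a$ $(a\in A)$ be ultrafilters on $\mathbb B$ such that $a\in F_a$ and, for all $b$,*
$$b\in F\iff b\in F_a\ \text{ for $W$-almost all }a .$$
*If $V^{\mathbb B}/F$ is well-founded, then so are $\mathrm{Ult}(V,W)$ and almost all $V^{\mathbb B}/F_a$, and for every name $\tau$,*
$$[\tau]_F=\big[a\mapsto[\tau]_{F_a}\big]_W\in\mathrm{Ult}(V,W).$$

*Proof.* Consider the map $[\tau]_F\mapsto[a\mapsto[\tau]_{F_a}]_W$ into the ultraproduct $\prod_a(V^{\mathbb B}/F_a)/W$. Applying the hypothesis to the Boolean values of $\sigma=\tau$ and $\sigma\in\tau$ shows that it is a well-defined embedding. It is onto: given names $\tau_a$, mix them to get $\tau$ with $a\Vdash\tau=\tau_a$, so that $[\tau]_{F_a}=[\tau_a]_{F_a}$.

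Thus the ultraproduct is well-founded. Hence so are almost all of its factors, and so is $\mathrm{Ult}(V,W)$, which embeds into it by check names. After collapsing, the ultraproduct is a transitive subclass of $\mathrm{Ult}(V,W)$. An $\in$-isomorphism between transitive classes is the identity. ∎

By $(*)$, Lemma 3 applies with $F=U$, $F_a=G_a$ and $W=U_A$. So $V^{\mathbb B}/U\subseteq M_A$.

By definition, $\pi_A([g]_{U_A})=[\tau]_U$, where each $a\in A$ forces $\tau$ to equal the check name of $g(a)$. Let $b$ be the Boolean value of $\tau\in\dot G$. Then $a\wedge b=a\wedge g(a)$ if $g(a)\in\mathbb B$, and $a\wedge b=0$ otherwise. So $b\in G_a$ if and only if $g(a)\in G_a$. Now $(*)$ gives
$$\pi_A([g]_{U_A})\in G\iff b\in U\iff[g]_{U_A}\in[a\mapsto G_a]_{U_A}.$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Return to the forcings of Section 2. For a name $\tau$ and a stem $s$, write $\tau^s=[\tau]_{G_s}$. If $i$ is open in $s$ and $s_\xi=s\cup\{(i,\xi)\}$, then Lemmas 1 and 3 give
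$$\tau^s=[\xi\mapsto\tau^{s_\xi}]_{\mu_{s,i}}.\tag{$\dagger$}$$
We show that every set in the intersection model decomposes in the same way, and then use Lemma 2 to build a name for it.

An *$s$-antichain* is a maximal antichain of conditions below $1_s$. For such an $A$, the set $W_{s,A}=\{Z\subseteq A:\bigvee Z\in G_s\}$ is a countably complete ultrafilter. Put
$$M_{s,A}=\mathrm{Ult}(V,W_{s,A}),\qquad I_s=\bigcap\{M_{s,A}:A\text{ is an $s$-antichain}\}.$$
Each $I_s$ is transitive. By Theorem A, it remains to prove $I_\emptyset\subseteq V^{\mathbb B}/U$.

**Lemma 4.** *If $X\in I_s$ and $i$ is open in $s$, then $X=[\xi\mapsto X_\xi]_{\mu_{s,i}}$ for some sets $X_\xi\in I_{s_\xi}$, $\xi\in E_s(i)$.*

*Proof.* Write $\mu=\mu_{s,i}$. Choose any $s_\xi$-antichains $A_\xi$. By Lemma 1(a), their union $A$ is an $s$-antichain. For $Z\subseteq A$ we have $1_{s_\xi}\wedge\bigvee Z=\bigvee(Z\cap A_\xi)$. So by Lemma 1(b),
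$$Z\in W_{s,A}\iff Z\cap A_\xi\in W_{s_\xi,A_\xi}\ \text{ for $\mu$-almost all }\xi .$$
Hence $[g]\mapsto[\xi\mapsto[g{\restriction}A_\xi]]_\mu$ is an isomorphism from $M_{s,A}$ onto $\prod_\xi M_{s_\xi,A_\xi}/\mu$. The latter is a transitive subclass of $\mathrm{Ult}(V,\mu)$, so the two classes are equal.

In particular, we can fix a representation $X=[\xi\mapsto X_\xi]_\mu$. For *every* choice of the antichains $A_\xi$, we then have $X_\xi\in M_{s_\xi,A_\xi}$ for almost all $\xi$. Choose them so that $X_\xi\notin M_{s_\xi,A_\xi}$ whenever $X_\xi\notin I_{s_\xi}$. It follows that $X_\xi\in I_{s_\xi}$ for almost all $\xi$. Replace the remaining $X_\xi$ by $\emptyset$. ∎

*Proof of Theorem B.* Let $X\in I_\emptyset$. By $\in$-induction we may assume $X\subseteq V^{\mathbb B}/U$. So $X=\{\sigma^\emptyset:\sigma\in S\}$ for some set $S$ of names.

Every nonempty stem is uniquely of the form $t\cup\{(i,\xi)\}$ with $(t,i)$ admissible over $\emptyset$ and $\xi\in E_t(i)$: the point $(i,\xi)$ must be its highest point. Starting with $X_\emptyset=X$, we can therefore use Lemma 4 recursively to choose $X_t\in I_t$ for all stems $t$, so that
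$$X_t=[\xi\mapsto X_{t\cup\{(i,\xi)\}}]_{\mu_{t,i}}\qquad\text{whenever $(t,i)$ is admissible over }\emptyset.\tag{$\ddagger$}$$

For a name $\tau$, let $c_\tau(t)$ be the truth value of "$\tau^t\in X_t$". By $(\dagger)$, $(\ddagger)$ and Łoś's theorem, $c_\tau$ satisfies the hypothesis of Lemma 2 with $s=\emptyset$. So there is a condition $r_\tau$ with empty stem such that $c_\tau(t)=c_\tau(\emptyset)$ whenever $t$ is the stem of an extension of $r_\tau$. Put
$$\dot X=\{(\sigma,r_\sigma):\sigma\in S\}.$$
Since each $r_\sigma$ is in $U$, we have $X\subseteq[\dot X]_U$.

Conversely, suppose $[\tau]_U\in[\dot X]_U$. Both $r_\tau$ and the Boolean value of $\tau\in\dot X$ lie in $U$, so they are compatible. Hence there are $\sigma\in S$ and a condition $q\le r_\tau,r_\sigma$ that forces $\tau=\sigma$. Let $t$ be the stem of $q$. Then $\tau^t=\sigma^t$, and so
$$c_\tau(\emptyset)=c_\tau(t)=c_\sigma(t)=c_\sigma(\emptyset)=\text{true}.$$
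That is, $[\tau]_U\in X$. Therefore $X=[\dot X]_U\in V^{\mathbb B}/U$. ∎
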